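\documentclass{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[subsection]
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{teoa}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{rmka}[teoa]{Remark}
\numberwithin{equation}{section}

\newcommand{\oo}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{The Calabi problem for general hypersurfaces\\ in products of projective spaces.}
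\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the general Fano hypersurface in a product of two or more projective spaces is K-stable, hence K\"ahler--Einstein, if its degree on each factor is at least two. There is no condition on the number of factors, on their dimensions or on the Fano index. The same holds for complete intersections of ample divisors whose degrees on each factor have a non-trivial common divisor. For hypersurfaces, we also obtain K-semistability when the degree one occurs only on factors of minimal dimension.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction.}

Let $P=\PP^{n_1}\times\dots\times\PP^{n_k}$ be a product of complex projective spaces and let $X\subset P$ be a smooth hypersurface of multidegree $(a_1,\dots,a_k)$, with $1\leq a_i\leq n_i$. Then $X$ is a Fano manifold. The Calabi problem for this family asks whether its general member has a K\"ahler--Einstein metric. By \cite{CDS} and \cite{Ti15}, this amounts to deciding whether the general member is K-polystable.

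For $k=1$ the answer is positive. The Fermat hypersurface is an abelian cover of a projective space, branched along hyperplanes. This fact was exploited by Tian \cite{Ti00} and by Arezzo--Ghigi--Pirola \cite{AGP}, who also treated diagonal complete intersections. Zhuang \cite{Zh} gave an algebraic proof, based on Fujita's theorem on hyperplane arrangements \cite{Fu21}. For the problem of treating all smooth members we refer to \cite{AZ} and to the list \cite{XZ}.

For $k\geq2$ much less is known. The threefolds are covered by \cite{ACC}. Torus actions have been used by S\"u\ss\ \cite{Su} in dimension three, and by Cable \cite{Ca} for certain diagonal hypersurfaces in $\PP^3\times\PP^3$. To our knowledge, the problem has remained open in arbitrary dimension and multidegree. The argument for $k=1$ does not apply directly. The natural quotient of $X$ is a divisor of multidegree $(1,\dots,1)$, which is usually not homogeneous, and the class of the branch divisor is usually not proportional to its canonical class.\vspace{0.2cm}

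The main result of this paper solves the problem for all the multidegrees with no entry equal to one.

\begin{theoremalpha}\label{hyp}
Assume $k\geq2$ and $2\leq a_i\leq n_i$ for every $i$. The general hypersurface of multidegree $(a_1,\dots,a_k)$ in $\PP^{n_1}\times\dots\times\PP^{n_k}$ is K-stable. In particular, it has a K\"ahler--Einstein metric.
\end{theoremalpha}

The method works in higher codimension. Let $a=(a_{ji})$ be a $c\times k$ matrix of non-negative integers, with no zero row and no zero column. We call $a$ a \emph{Fano multidegree} if $\sum_j a_{ji}\leq n_i$ for every $i$. A \emph{complete intersection of multidegree $a$} is a subscheme of $P$ of pure codimension $c$, cut out by $c$ divisors whose multidegrees are the rows of $a$.

\begin{theoremalpha}\label{ci}
Let $a$ be a Fano multidegree such that $\gcd(a_{1i},\dots,a_{ci})\geq2$ for every $i$.
\begin{enumerate}[(i)]
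\item There exists a smooth K-polystable complete intersection of multidegree $a$, and the general one is K-semistable.
\item If moreover $k\geq2$ and all the entries of $a$ are positive, the general complete intersection of multidegree $a$ is K-stable.
\end{enumerate}
\end{theoremalpha}

Some hypothesis on the degrees is necessary. A smooth divisor of bidegree $(1,1)$ in $\PP^1\times\PP^2$ is the blow-up of the plane at a point, which is not K-semistable. In Appendix \ref{linear} we show that the general hypersurface is K-semistable when the degree one occurs only on factors of minimal dimension. We do not decide the remaining multidegrees, and we make no claim about all the smooth members of a family.\vspace{0.2cm}

Let us outline the proofs. We raise the coordinates of the $i$-th factor to a power $e_i\geq2$ which divides the $i$-th column of $a$. This reduces the problem to a pair $(Z,\Delta)$, where $Z$ is a general complete intersection of smaller multidegree and $\Delta$ is a combination of all the coordinate divisors, with coefficients $1-1/e_i$. Set $L=-K_Z-\Delta$.

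We then degenerate $Z$ to a variety $Z_0$ whose equations are sums of monomials in disjoint sets of variables. The limit of $(Z,\Delta)$ need not be K-semistable. We therefore keep the polarization $L$ and change the boundary. In \S\ref{special} we find coefficients for the coordinate divisors which make $Z_0$ K-semistable with polarization $L$. The hypothesis $e_i\geq2$ guarantees that these coefficients are non-negative, so the openness of K-semistability applies.

The new boundary is not symmetric in the coordinates. However, a general $Z$ is K-semistable with respect to all its permutations at once, and their average is $\Delta$. Since the polarization has not changed, the valuative criterion is linear in the boundary, and $(Z,\Delta)$ is K-semistable. The same inequalities control the case of equality and give K-stability.

The use of abelian covers comes from the works quoted above. Convexity in the boundary is also a standard tool, see for instance \cite{Fu21}. The estimate on $Z_0$ uses bases compatible with two filtrations, as in Abban--Zhuang \cite{AZ}, and degeneration to leading terms, as in de Fernex--Ein--Musta\c t\u a \cite{dFEM}. Varieties like $Z_0$ are studied by Hausen--Hische--Wrobel in \cite{HHW}.\vspace{0.2cm}

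Section \ref{objects} introduces the covers (\S\ref{covers}) and the variety $Z_0$ (\S\ref{disjoint}, \S\ref{exponents}). Section \ref{prelim} collects the results on K-stability that we need. Theorems \ref{hyp} and \ref{ci} are proved in Section \ref{main}. The factors of degree one are treated in Appendix \ref{linear}.

\subsection*{Notations.}
We work over $\CC$. A property holds for the \emph{general} member of a family if it holds on a non-empty Zariski open subset of the space of equations.

We denote by $V_i$ the set of homogeneous coordinates of $\PP^{n_i}$ and by $H_i$ the pull-back to $P$ of its hyperplane class. We set
$$N_i:=|V_i|=n_i+1,\qquad V:=V_1\sqcup\dots\sqcup V_k,\qquad \mathfrak S:=\operatorname{Sym}(V_1)\times\dots\times\operatorname{Sym}(V_k).$$
For $x\in V$, the divisor $\{x=0\}$ is denoted by $D_x$. We keep the symbols $H_i$ and $D_x$ for the restrictions to subvarieties. Given a Fano multidegree, $c_i\geq1$ is the number of non-zero entries in its $i$-th column.

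A \emph{divisorial valuation} over a normal variety is a valuation $v=\ord_E$, where $E$ is a prime divisor on a normal proper birational model. If $s$ is a non-zero section of a line bundle, $v(s)$ is the value of $v$ on the divisor of $s$.

\section{Complete intersections in products of projective spaces.}\label{objects}

\subsection{Abelian covers.}\label{covers}

\begin{lem}\label{fano}
Let $a$ be a Fano multidegree. Any complete intersection $X$ of multidegree $a$ is connected, and $-K_X=\sum_i(N_i-\sum_ja_{ji})H_i$ is ample. General equations define a non-empty smooth complete intersection.
\end{lem}

\begin{proof}
By Bertini's theorem, general equations define a smooth subscheme of pure codimension $c$, possibly empty. For any such subscheme $X$, smooth or not, consider the Koszul resolution of $\oo_X$. Each of its summands other than $\oo_P$ has degree in $[-n_i,-1]$ on some factor $\PP^{n_i}$, so it has no cohomology. Hence $H^0(X,\oo_X)=\CC$. The formula for $K_X$ is adjunction.
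\end{proof}

Let $e_1,\dots,e_k$ be positive integers such that $e_i$ divides the $i$-th column of $a$. Set
\begin{equation}\label{data}
b_{ji}:=\frac{a_{ji}}{e_i},\qquad \ell_i:=\frac{N_i-\sum_ja_{ji}}{e_i},\qquad \Delta:=\sum_{i}\sum_{x\in V_i}\Big(1-\frac1{e_i}\Big)D_x.
\end{equation}
Then $b$ is a Fano multidegree and
\begin{equation}\label{balance}
N_i-\sum_jb_{ji}-\ell_i=N_i\Big(1-\frac1{e_i}\Big).
\end{equation}
Let $\kappa:P\to P$ be the map which raises the coordinates in $V_i$ to the power $e_i$. It is the quotient by the diagonal action of the finite group $\Gamma:=\prod_i(\mu_{e_i})^{N_i}$.

\begin{lem}\label{cover}
Let $Z$ be a general complete intersection of multidegree $b$ and let $X:=\kappa^{-1}(Z)$. Then $X$ is a smooth complete intersection of multidegree $a$, the map $\kappa:X\to Z$ is finite and Galois, and
$$K_X=\kappa^*(K_Z+\Delta),\qquad -K_Z-\Delta\sim_\QQ\sum_i\ell_iH_i.$$
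\end{lem}

\begin{proof}
By Bertini's theorem, $Z$ is transverse to every orbit of the diagonal torus of $P$. The map $\kappa$ restricts to an \'etale self-map of each orbit. So the equations of $X$ have independent differentials along each orbit at every point of $X$. Hence $X$ is smooth of codimension $c$, and it is connected by Lemma \ref{fano}. Moreover $Z=X/\Gamma$. The first formula follows by adjunction from $K_P=\kappa^*(K_P+\Delta)$. The second one follows from (\ref{balance}).
\end{proof}

\subsection{Sums of disjoint monomials.}\label{disjoint}

Fix a Fano multidegree $b$ and an integer $q\geq2$ such that
\begin{equation}\label{room}
q\sum_jb_{ji}\leq N_i\qquad\text{for every }i.
\end{equation}
Theorems \ref{hyp} and \ref{ci} use only $q=2$. Larger values are needed in Appendix \ref{linear}. By (\ref{room}), we can choose squarefree monomials
$$p_{jl}\qquad(1\leq j\leq c,\ 1\leq l\leq q)$$
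in pairwise disjoint sets of variables, such that $p_{jl}$ has multidegree $(b_{j1},\dots,b_{jk})$.

\begin{defin}
We denote by $\widehat Z_0\subset\A^V$ and $Z_0\subset P$ the subschemes defined by
$$F_j^0:=p_{j1}+\dots+p_{jq}=0\qquad(1\leq j\leq c).$$
A variable is \emph{bound} if it divides some $p_{jl}$, and \emph{free} otherwise. The set of free variables is denoted by $V^{f}$. We set
$$I:=\{(j,l):1\leq j\leq c,\ 1\leq l<q\},\qquad \Lambda:=\sum_{x\in V^f}D_x+\sum_{\iota\in I}\dv(p_\iota).$$
\end{defin}

Each $F_j^0$ defines a hypersurface in the affine space of its own variables. At a singular point of it, two variables of each of the $q$ monomials vanish. Hence this hypersurface is normal, and it is irreducible because it is a cone. The scheme $\widehat Z_0$ is the product of these hypersurfaces with $\A^{V^f}$. So it is a normal variety, and it has points with all the coordinates non-zero. An open subset of $\widehat Z_0$ is a $\mathbb G_m^k$-torsor over $Z_0$. Therefore $Z_0$ is a normal irreducible complete intersection of multidegree $b$, which is not contained in any $D_x$.

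Consider the dominant morphism
$$\pi:=\big((p_\iota)_{\iota\in I},(x)_{x\in V^f}\big):\widehat Z_0\longrightarrow B:=\A^I\times\A^{V^f}.$$

\begin{lem}\label{pullback}
Let $\Theta$ be an effective $\QQ$-divisor on $B$. If $(B,\Theta)$ is log canonical, so is $(\widehat Z_0,\pi^*\Theta)$.
\end{lem}

\begin{proof}
Choose one variable in each $p_{jl}$, for $1\leq l\leq q$, and let $W$ be the set of the remaining bound variables. Since $p_{jq}=-\sum_{l<q}p_{jl}$ on $\widehat Z_0$, the chosen variables are rational functions of $\pi$ and of the variables in $W$. We obtain a birational map over $B$
$$\widehat Z_0\dashrightarrow Y:=B\times(\PP^1)^W.$$
For a monomial $p=x_1\cdots x_m$ we have
$$dx_1\wedge\dots\wedge dx_m=dp\wedge\frac{dx_2}{x_2}\wedge\dots\wedge\frac{dx_m}{x_m}.$$
So the residue of $\bigwedge_{x\in V}dx/(F^0_1\cdots F^0_c)$, which generates the canonical sheaf of $\widehat Z_0$, is
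$$\pm\bigwedge_{\iota\in I}dp_\iota\wedge\bigwedge_{x\in V^f}dx\wedge\bigwedge_{x\in W}\frac{dx}{x}.$$
Let $\Theta_Y$ be the sum of the pull-back of $\Theta$ and of the toric boundary of $(\PP^1)^W$. The pair $(Y,\Theta_Y)$ is log canonical. Any divisorial valuation over $\widehat Z_0$ has a centre on $Y$, because $Y$ is proper over $B$. By the formula for the residue, it has the same log discrepancy with respect to $(\widehat Z_0,\pi^*\Theta)$ and to $(Y,\Theta_Y)$.
\end{proof}

Let $(y_\iota)_{\iota\in I}$ be the coordinates of $\A^I$. We fix a lexicographic order on their monomials. We write $A_{Z_0}(v)$ for the log discrepancy of $v$.

\begin{cor}\label{leading}
Let $v$ be a divisorial valuation over $Z_0$. Then $A_{Z_0}(v)\geq v(\Lambda)$. Moreover, let $G\in\CC[y_\iota]$ be a non-zero polynomial, which is homogeneous in each group of variables $y_{j1},\dots,y_{j,q-1}$, and let $\prod y_\iota^{u_\iota}$ be its leading monomial. For every integer $u\geq\max\{1,\max_\iota u_\iota\}$ we have
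$$v\big(G(p)\big)\leq\sum_{\iota\in I}u_\iota v(p_\iota)+u\big(A_{Z_0}(v)-v(\Lambda)\big).$$
\end{cor}

\begin{proof}
The polynomial $G':=G\cdot\prod y_\iota^{u-u_\iota}$ has leading monomial $(\prod y_\iota)^u$. A diagonal one-parameter subgroup degenerates $G'$ to this monomial. By the lower semicontinuity of log canonical thresholds \cite{DK}, the pair $(\A^I,\frac1u\dv G')$ is log canonical at the origin. Since $G'$ is homogeneous, it is log canonical everywhere. We apply Lemma \ref{pullback} to
$$\Theta=\frac1u\dv G'+\sum_{x\in V^f}\dv(x),$$
and we descend along the $\mathbb G_m^k$-torsor. This gives
$$\frac1u\Big(v\big(G(p)\big)+\sum_\iota(u-u_\iota)v(p_\iota)\Big)+\sum_{x\in V^f}v(x)\leq A_{Z_0}(v),$$
which is the second assertion. The first one is the case $G=1$.
\end{proof}

Let $T$ be the subgroup of the diagonal torus $\mathbb G_m^V$ defined by $p_{j1}=\dots=p_{jq}$ for every $j$. The characters $p_{jl}/p_{jq}$, with $(j,l)\in I$, are part of a basis of the character lattice. So $T$ is a torus, and it acts on $\widehat Z_0$ and on $Z_0$. We call a monomial \emph{reduced} if it is not divisible by any $p_{jl}$, and \emph{standard} if it is not divisible by any of $p_{1q},\dots,p_{cq}$.

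\begin{lem}\label{weights}
The $T$-weight spaces of $R:=\CC[V]/(F_1^0,\dots,F_c^0)$ are the spaces
$$R_{\mu,h}:=\{\mu\cdot G(p)\ :\ G\in\CC[y_\iota]\text{ has degree }h_j\text{ in }y_{j1},\dots,y_{j,q-1}\text{ for every }j\},$$
where $\mu$ is a reduced monomial and $h\in\mathbb N^c$. The map $G\mapsto\mu\cdot G(p)$ is injective. In particular, the standard monomials form a basis of $R$.
\end{lem}

\begin{proof}
The $p_{jl}$ involve disjoint sets of variables. So every monomial can be written uniquely as $\mu\prod p_{jl}^{h_{jl}}$, with $\mu$ reduced. Two monomials have the same $T$-weight exactly when they have the same $\mu$ and the same sums $h_j=\sum_lh_{jl}$. In particular, $\CC[V]$ is a free module over the polynomial ring $\CC[p_{jl}]$, with the reduced monomials as a basis. Passing to $R$ eliminates $p_{1q},\dots,p_{cq}$.
\end{proof}

\subsection{Mean exponents.}\label{exponents}

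Let $\ell_1,\dots,\ell_k$ be positive rational numbers and set $L:=\sum\ell_iH_i$. For a sufficiently divisible positive integer $t$, let $\mathcal B_t$ be the set of standard monomials of multidegree $(t\ell_1,\dots,t\ell_k)$. For $t$ large, $\mathcal B_t$ is a basis of $H^0(Z_0,tL)$. This follows from Lemma \ref{weights} and from Serre vanishing applied to the Koszul complex.

\begin{lem}\label{mean}
For every $x\in V$, the limit
$$m_x:=\lim_{t\to\infty}\frac1{t|\mathcal B_t|}\sum_{\nu\in\mathcal B_t}\deg_x\nu$$
exists and is rational. For every $i$ we have
$$\sum_{x\in V_i}m_x=\ell_i\qquad\text{and}\qquad0\leq m_x\leq\frac{\ell_i}{N_i-c_i}\quad(x\in V_i).$$
\end{lem}

\begin{proof}
Let $\varphi$ be a choice of one variable in each of $p_{1q},\dots,p_{cq}$. Let $\mathcal B_t^\varphi$ be the set of monomials of multidegree $(t\ell_i)_i$ which do not involve the chosen variables. Then $\mathcal B_t=\bigcup_\varphi\mathcal B_t^\varphi$.

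Suppose that $\varphi$ chooses $c_i^\varphi$ variables in $V_i$. We have $\sum_ic_i^\varphi=c$, and $c_i^\varphi\leq c_i<N_i$ by (\ref{room}). Hence
$$|\mathcal B_t^\varphi|=\prod_i\binom{t\ell_i+N_i-c_i^\varphi-1}{N_i-c_i^\varphi-1}$$
is a polynomial in $t$ with rational coefficients, of degree $n:=\dim Z_0$. By symmetry, the mean of $\deg_x$ over $\mathcal B_t^\varphi$ is $t\ell_i/(N_i-c_i^\varphi)$ if $x\in V_i$ is not chosen. It is zero if $x$ is chosen.

For $\varphi\neq\varphi'$, the monomials in $\mathcal B_t^\varphi\cap\mathcal B_t^{\varphi'}$ omit at least $c+1$ variables, so there are $O(t^{n-1})$ of them. Thus $m_x$ exists, and it is a convex combination, with rational coefficients, of zero and of the numbers $\ell_i/(N_i-c_i^\varphi)$. The formula for the sum holds for each $t$.
\end{proof}

\section{Preliminaries about K-stability.}\label{prelim}

\subsection{The valuative criterion.}

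A \emph{log Fano pair} $(Y,\Theta)$ consists of a normal projective variety $Y$ and an effective $\QQ$-divisor $\Theta$, such that the pair is klt and $-K_Y-\Theta$ is ample. All our varieties are Gorenstein, so the log discrepancy of the pair is $A_Y(v)-v(\Theta)$.

Let $L$ be an ample $\QQ$-divisor and $v$ a divisorial valuation over $Y$. The valuation filters $H^0(Y,tL)$. A basis is \emph{compatible} with a filtration if each step of the filtration is spanned by a part of the basis. We set
$$S_L(v):=\lim_{t\to\infty}\frac1{t\,h^0(Y,tL)}\sum_sv(s),$$
where $t$ is sufficiently divisible and $s$ runs over a basis of $H^0(Y,tL)$ compatible with $v$. The limit exists and is positive, and $S_{\lambda L}=\lambda S_L$ for rational $\lambda>0$ (see \cite{BJ}). For a log Fano pair we set
$$\beta_{Y,\Theta}(v):=A_Y(v)-v(\Theta)-S_{-K_Y-\Theta}(v).$$

\begin{teo}\label{valuative}
Let $(Y,\Theta)$ be a log Fano pair.
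\begin{enumerate}[(i)]
\item It is K-semistable (resp. K-stable) if and only if $\beta_{Y,\Theta}(v)\geq0$ (resp. $>0$) for every divisorial valuation $v$ over $Y$.
\item If a torus $T$ acts on $(Y,\Theta)$ and $\beta_{Y,\Theta}(v)\geq0$ for every $T$-invariant divisorial valuation, then $(Y,\Theta)$ is K-semistable.
\end{enumerate}
\end{teo}

\begin{proof}
For (i) see \cite{Fu19}, \cite{Li} and \cite{BX}. For (ii) see \cite{Zh}.
\end{proof}

\subsection{Covers, automorphisms and families.}

\begin{teo}\label{tools}
The following statements hold.
\begin{enumerate}[(i)]
\item Let $f:(Y',\Theta')\to(Y,\Theta)$ be a finite surjective Galois morphism of log Fano pairs with $K_{Y'}+\Theta'=f^*(K_Y+\Theta)$. One pair is K-semistable (resp. K-polystable) if and only if the other one is.
\item A log Fano pair is K-stable if and only if it is K-polystable and has finite automorphism group.
\item In a $\QQ$-Gorenstein family of log Fano pairs over a normal base, the K-semistable locus and the K-stable locus are Zariski open.
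\item A K-polystable Fano manifold has a K\"ahler--Einstein metric.
\end{enumerate}
\end{teo}

\begin{proof}
Part (i) is proved in \cite{LZ} and \cite{Zh}. In (ii), the finiteness for K-stable pairs is in \cite{BX}, and the rest follows from the definitions. For (iii), see \cite{BLX} and \cite{Xu} for K-semistability, and \cite{BL} together with \cite{LXZ} for K-stability. Part (iv) is proved in \cite{CDS} and \cite{Ti15}.
\end{proof}

\section{K-stability of the general complete intersection.}\label{main}

In this section we prove Theorems \ref{hyp} and \ref{ci}. We first construct a K-semistable boundary on $Z_0$ for a prescribed polarization. Then we deform it and average it.

\subsection{A K-semistable boundary on $Z_0$.}\label{special}

We keep the setting of \S\ref{disjoint} and \S\ref{exponents}, and we assume that
\begin{equation}\label{small}
0<\ell_i\leq N_i-c_i\qquad\text{for every }i.
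\end{equation}
By Lemma \ref{mean}, this implies $m_x\leq1$ for every $x$.

\begin{prop}\label{estimate}
For every $T$-invariant divisorial valuation $v$ over $Z_0$ we have
$$S_L(v)\leq A_{Z_0}(v)-v(\Lambda)+\sum_{x\in V}m_xv(x).$$
\end{prop}

\begin{proof}
Let $t$ be large and divisible. The filtration of $H^0(Z_0,tL)$ defined by $v$ is $T$-invariant. So it is the direct sum of its restrictions to the weight spaces $R_{\mu,h}$ of Lemma \ref{weights}.

Each $R_{\mu,h}$ has a second filtration, given by the leading monomial of $G$. Two filtrations of a finite-dimensional vector space have a common compatible basis. Thus $R_{\mu,h}$ has a basis $\{\mu\cdot G_\alpha(p)\}$ compatible with $v$, such that the $G_\alpha$ have distinct leading monomials. These leading monomials are then all the monomials of multidegree $h$ in the $y_\iota$, each taken once.

The union of these bases is a basis of $H^0(Z_0,tL)$ compatible with $v$. The product of its elements has the form $M\cdot G(p)$, where $M$ is a monomial and $G$ is the product of all the $G_\alpha$. Let $\prod y_\iota^{u_\iota}$ be the leading monomial of $G$. Leading monomials are multiplicative, so we have an equality of monomials in $\CC[V]$
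\begin{equation}\label{product}
M\cdot\prod_{\iota\in I}p_\iota^{u_\iota}=\prod_{\nu\in\mathcal B_t}\nu.
\end{equation}
If $x$ divides $p_\iota$, then (\ref{product}) gives
$$u_\iota\leq\sum_{\nu\in\mathcal B_t}\deg_x\nu=\big(m_x+o(1)\big)\,t|\mathcal B_t|.$$
Since $m_x\leq1$, we can apply Corollary \ref{leading} with an integer $u=(1+o(1))\,t|\mathcal B_t|$. Using (\ref{product}) again, we obtain
$$v\big(M\cdot G(p)\big)\leq\sum_{\nu\in\mathcal B_t}v(\nu)+u\big(A_{Z_0}(v)-v(\Lambda)\big).$$
We divide by $t|\mathcal B_t|$ and let $t$ go to infinity.
\end{proof}

Let $\Sigma\subset\mathfrak S$ be the subgroup of the permutations which fix each polynomial $F^0_j$. It permutes the $q$ monomials of $F_j^0$ transitively. Let $\overline m_x$ be the mean of $m_{\sigma x}$ over $\sigma\in\Sigma$, and set
\begin{equation}\label{gamma}
\gamma_x:=\begin{cases}1-\overline m_x&\text{if }x\text{ is free},\\[2pt] 1-\frac1q-\overline m_x&\text{if }x\text{ is bound}.\end{cases}
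\end{equation}
The set $V_i$ contains $q\sum_jb_{ji}$ bound variables. So Lemma \ref{mean} gives
\begin{equation}\label{sum}
\sum_{x\in V_i}\gamma_x=N_i-\sum_jb_{ji}-\ell_i,\qquad 0\leq\overline m_x\leq\frac{\ell_i}{N_i-c_i}\quad(x\in V_i).
\end{equation}

\begin{prop}\label{Z0}
Assume that $\gamma_x\geq0$ for every $x$, and set $\Theta:=\sum_x\gamma_xD_x$. Then $(Z_0,\Theta)$ is a K-semistable log Fano pair, and $-K_{Z_0}-\Theta\sim_\QQ L$.
\end{prop}

\begin{proof}
The linear equivalence follows from (\ref{sum}) by adjunction. The group $\Sigma$ acts on $(Z_0,L)$ and normalizes $T$. So it permutes the $T$-invariant divisorial valuations, and it preserves $A_{Z_0}$ and $S_L$.

We apply Proposition \ref{estimate} to all the $\Sigma$-translates of such a valuation $v$, and we take the mean. In the mean of the translates of $\Lambda$, a free variable has coefficient $1$ and a bound variable has coefficient $1-1/q$. We obtain
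$$0<S_L(v)\leq A_{Z_0}(v)-v(\Theta).$$
This applies to the exceptional divisors and to the components of $\Theta$ on a $T$-equivariant log resolution. Hence $(Z_0,\Theta)$ is klt. It is K-semistable by Theorem \ref{valuative}(ii).
\end{proof}

\subsection{Averaging on the general member.}\label{average}

\begin{prop}\label{general}
Assume (\ref{room}), (\ref{small}) and $\gamma_x\geq0$ for every $x$. Let $Z$ be a general complete intersection of multidegree $b$. For every divisorial valuation $v$ over $Z$ and every $g\in\mathfrak S$ we have
\begin{equation}\label{allg}
S_L(v)\leq A_Z(v)-\sum_{x\in V}\gamma_{gx}\,v(x).
\end{equation}
\end{prop}

\begin{proof}
Consider the vector space of $c$-tuples of equations of multidegree $b$. Let $U$ be the open subset of the tuples which define a normal complete intersection not contained in any $D_x$. It contains $(F^0_1,\dots,F^0_c)$. The universal complete intersection over $U$ is flat and Gorenstein, and each $D_x$ is a relative Cartier divisor on it.

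The locus in $U$ where $(Z,\sum\gamma_xD_x)$ is klt is open. Over it we have a $\QQ$-Gorenstein family of log Fano pairs with log anticanonical class $L$. By Proposition \ref{Z0} and Theorem \ref{tools}(iii), its K-semistable locus $U'$ is open and non-empty. By Theorem \ref{valuative}(i), the inequality (\ref{allg}) with $g=1$ holds over $U'$.

The finite group $\mathfrak S$ acts on the space of equations, which is irreducible. So $\bigcap_{g\in\mathfrak S}gU'$ is open and non-empty, and all the inequalities (\ref{allg}) hold over it.
\end{proof}

We now return to the setting of \S\ref{covers}. From now on $b$, $\ell_i$ and $\Delta$ are given by (\ref{data}).

\begin{lem}\label{half}
The condition (\ref{small}) holds. If $e_i\geq2$, then $\ell_i<\frac12(N_i-c_i)$. In this case, for any $q$ satisfying (\ref{room}) and any $x\in V_i$, we have $\overline m_x<\frac12$ and $\gamma_x>0$.
\end{lem}

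\begin{proof}
The $i$-th column of $a$ has $c_i\geq1$ non-zero entries, and each of them is at least $e_i$. So $0<\ell_i\leq(N_i-e_ic_i)/e_i$. This proves the first two assertions. The last one follows from (\ref{gamma}) and (\ref{sum}), because $q\geq2$.
\end{proof}

\begin{cor}\label{semistable}
Assume that (\ref{room}) holds and that $\gamma_x\geq0$ for every $x$. If $Z$ is a general complete intersection of multidegree $b$, then $(Z,\Delta)$ is K-semistable. The general complete intersection of multidegree $a$ is K-semistable too.
\end{cor}

\begin{proof}
The pair $(Z,\Delta)$ is log smooth with coefficients smaller than one, and $-K_Z-\Delta\sim_\QQ L$ by Lemma \ref{cover}. By (\ref{sum}) and (\ref{balance}), the mean of $\gamma_{gx}$ over $g\in\mathfrak S$ is $1-1/e_i$ for $x\in V_i$. So the mean of the inequalities (\ref{allg}) is $\beta_{Z,\Delta}(v)\geq0$, and $(Z,\Delta)$ is K-semistable.

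By Lemma \ref{cover} and Theorem \ref{tools}(i), $\kappa^{-1}(Z)$ is a smooth K-semistable complete intersection of multidegree $a$. We conclude by Theorem \ref{tools}(iii).
\end{proof}

\subsection{From semistability to stability.}\label{strict}

In this subsection we assume that $e_i\geq2$ for every $i$, and we take $q=2$. Then
\begin{equation}\label{spare}
0<2\sum_jb_{ji}\leq\sum_ja_{ji}<N_i.
\end{equation}
So (\ref{room}) holds, and each $V_i$ contains both a bound variable and a free variable. By Lemma \ref{half}, all the $\gamma_x$ are positive.

\begin{prop}\label{stable}
If $Z$ is a general complete intersection of multidegree $b$, then $(Z,\Delta)$ is K-stable.
\end{prop}

\begin{proof}
By Lemma \ref{half}, there is a rational $\varepsilon>0$ such that $(1+\varepsilon)\ell_i<\frac12(N_i-c_i)$ for every $i$. By (\ref{sum}), the coefficients (\ref{gamma}) attached to $(1+\varepsilon)L$ are positive too. We choose $Z$ such that Proposition \ref{general} holds both for $L$ and for $(1+\varepsilon)L$.

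We have $\beta_{Z,\Delta}\geq0$ by Corollary \ref{semistable}. Suppose that $\beta_{Z,\Delta}(v)=0$ for a divisorial valuation $v$. Then all the inequalities (\ref{allg}) for $L$ are equalities, because their mean is. Hence $\sum_x\gamma_{gx}v(x)$ does not depend on $g$.

Let $x\neq x'$ be in $V_i$. Choose $g$ such that $gx$ is free and $gx'$ is bound. By Lemma \ref{half}, we have $\gamma_{gx}>\frac12\geq\gamma_{gx'}$. Comparing $g$ with its composition with the transposition of $x$ and $x'$, we get
$$(\gamma_{gx}-\gamma_{gx'})\big(v(x)-v(x')\big)=0.$$
So $v$ takes the same value on all the variables in $V_i$. These variables have no common zero, so this value is zero.

Therefore $v(x)=0$ for every $x\in V$, and $A_Z(v)=S_L(v)$. But the inequality (\ref{allg}) for $(1+\varepsilon)L$ now gives $(1+\varepsilon)S_L(v)\leq A_Z(v)$, which contradicts $S_L(v)>0$. We conclude by Theorem \ref{valuative}(i).
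\end{proof}

\begin{lem}\label{finite}
Assume that $k\geq2$ and that all the entries of $a$ are positive. If $Z$ is a general complete intersection of multidegree $b$, then $X=\kappa^{-1}(Z)$ has finite automorphism group.
\end{lem}

\begin{proof}
Let $F_1,\dots,F_c$ be the equations of $Z$ and $f_j=\kappa^*F_j$ those of $X$. We order them so that $f_1$ has minimal total degree. We start with three observations.
\begin{enumerate}[(a)]
\item \emph{No non-zero multihomogeneous polynomial of total degree smaller than $\deg f_1$ vanishes on $X$.} Every component of $\{f_1=\dots=f_c=0\}\subset\A^V$ has codimension at most $c$, and $c<N_i$ for every $i$. So on none of them do all the variables in some $V_i$ vanish. Hence this scheme is a generically reduced complete intersection, so it is reduced, and it is the closure of the cone over $X$. Thus any multihomogeneous polynomial vanishing on $X$ lies in $(f_1,\dots,f_c)$.
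\item \emph{For $x\neq x'$ in $V_i$, the derivatives $\partial_xF_1$ and $\partial_{x'}F_1$ are linearly independent.} This is an open condition on $F_1$. It is satisfied by $x^{b_{1i}}M+(x')^{b_{1i}}M'$, where $M\neq M'$ are monomials of the required multidegree in the variables of the other factors.
\item \emph{The group $\Aut^0(X)$ acts through $\prod_i\mathrm{PGL}_{N_i}$.} Twist the Koszul resolution of $\oo_X$ by $H_i$. Every summand other than $\oo_P(H_i)$ has degree in $[1-n_i,-1]$ on $\PP^{n_i}$. So $H^0(X,H_i)=H^0(P,H_i)$. Since $X$ is Fano, its Picard group is discrete, and $\Aut^0(X)$ preserves each $H_i$.
\end{enumerate}

Let $\mathfrak g\subset\bigoplus_i\mathfrak{gl}_{N_i}$ be the Lie algebra of the stabilizer of $X$. It is invariant under $\Gamma$, so it is spanned by $\Gamma$-eigenvectors. Since all the $e_i$ are at least two, the $\Gamma$-invariant elements are diagonal. An eigenvector with non-trivial character has the form
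$$\xi=\lambda\,x'\partial_x+\lambda'\,x\,\partial_{x'},\qquad x\neq x'\text{ in some }V_i,$$
where we may assume $\lambda'=0$ if $e_i\geq3$. In both cases
$$\xi(f_1)=e_i\,x'x^{e_i-1}\cdot\kappa^*\big(\lambda\,\partial_xF_1+\lambda'\,\partial_{x'}F_1\big).$$
If $\xi\in\mathfrak g$, this polynomial vanishes on $X$. The variety $X$ is irreducible and is not contained in a coordinate divisor, so the last factor vanishes on $X$. By (a) this factor is zero, and by (b) we get $\xi=0$.

Hence $\mathfrak g$ is diagonal. By (c), $\Aut^0(X)$ is induced by a subtorus of the diagonal torus of $P$. Its image under the isogeny $\kappa$ preserves $(Z,\Delta)$. This image acts faithfully on $Z$, because $Z$ meets the open orbit. The group $\Aut(Z,\Delta)$ is finite, by Proposition \ref{stable} and Theorem \ref{tools}(ii). So $\Aut^0(X)$ is trivial. As $X$ is Fano, $\Aut(X)$ is a linear algebraic group, and therefore it is finite.
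\end{proof}

We can now complete the proofs of the main results.

\begin{proof}[Proof of Theorem \ref{ci}]
Set $e_i:=\gcd(a_{1i},\dots,a_{ci})$. Let $Z$ be a general complete intersection of multidegree $b$ and let $X=\kappa^{-1}(Z)$.

(i). By Proposition \ref{stable}, the pair $(Z,\Delta)$ is K-stable. By Lemma \ref{cover} and Theorem \ref{tools}(i), $X$ is a smooth K-polystable complete intersection of multidegree $a$. The general one is K-semistable by Theorem \ref{tools}(iii).

(ii). By Lemma \ref{finite} and Theorem \ref{tools}(ii), $X$ is K-stable. So the general complete intersection of multidegree $a$ is K-stable, by Theorem \ref{tools}(iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{hyp}]
The K-stability is the case $c=1$ of Theorem \ref{ci}(ii). The existence of the metric follows from Theorem \ref{tools}(iv).
\end{proof}

\appendix

\section{Factors of degree one.}\label{linear}

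If a hypersurface has degree one on the $i$-th factor, we must take $e_i=1$. By (\ref{balance}) and (\ref{sum}), the coefficients $\gamma_x$ with $x\in V_i$ then have sum zero. They can be non-negative only if they all vanish. We achieve this by symmetry, using more than two monomials.

\begin{teoa}\label{one}
Assume $1\leq a_i\leq n_i$ for every $i$. Suppose that $n_i=\min\{n_1,\dots,n_k\}$ whenever $a_i=1$. Then the general hypersurface of multidegree $(a_1,\dots,a_k)$ in $\PP^{n_1}\times\dots\times\PP^{n_k}$ is K-semistable.
\end{teoa}

\begin{proof}
Take $e_i=a_i$, so that $b=(1,\dots,1)$, and take $q=\min_iN_i\geq2$. Then (\ref{room}) holds. By Corollary \ref{semistable}, it is enough to show that $\gamma_x\geq0$ for every $x$.

If $x\in V_i$ and $a_i\geq2$, this is Lemma \ref{half}. If $a_i=1$, then $N_i=q$. So each of the $q$ monomials of $F_1^0$ contains exactly one variable of $V_i$, and every variable of $V_i$ occurs. Hence $\Sigma$ acts transitively on $V_i$, and $\gamma_x$ is constant on $V_i$. Since these coefficients have sum zero, they vanish.
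\end{proof}

\begin{rmka}
Theorem \ref{one} applies to every multidegree with $1\leq a_i\leq n$ in a power $(\PP^n)^k$. It also applies to the bidegree $(1,d)$ in $\PP^1\times\PP^n$, with $2\leq d\leq n$. Thus the blow-up of $\PP^n$ along a general complete intersection of two hypersurfaces of degree $d$ is K-semistable. The conclusion of Theorem \ref{one} cannot be improved to K-stability in all cases, because a smooth divisor of bidegree $(1,1)$ in $\PP^n\times\PP^n$ is homogeneous.
\end{rmka}

\end{document}
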